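\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bP{\mathbb P}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\lra{\longrightarrow}
\def\wt#1{\widetilde{#1}}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\PGL{\textnormal{PGL}}
\def\Pic{\textnormal{Pic}}
\def\tg{\textnormal{tg}}

\begin{document}

\title{Regular Families of Projective Curves with Few Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that for each $r\ge4$ the Hilbert scheme of smooth curves of degree $d$ and
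genus~$g$ in~$\bP^r$ has a generically smooth component of the expected dimension and with
the expected number of moduli whenever the Brill-Noether number satisfies
$-3g+c_r\le\rho\le0$, where $c_r$ depends only on~$r$.
There is no such component if $\rho<-3g+3$, so this range is optimal up to an additive constant.
This answers a question of Lopez and determines the growth rate of Pflueger's threshold genus.
We also obtain the range $\rho\ge-3g+o(g)$ uniformly in~$r$, provided $g-d+r\ge4$.
The curves are constructed by attaching a bounded number of lines to high-degree
unramified covers of a single obstructed curve.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\subsection{Background and Motivation}
\label{back_subs}

For $r\ge3$ and $g\ge2$, let $\cH_{d,g,r}$ be the Hilbert scheme of smooth connected
nondegenerate complex curves of degree $d$ and genus $g$ in~$\bP^r$, and let
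$$\rho=\rho(g,r,d)\equiv g-(r+1)(g-d+r).$$
The normal bundle of a curve $C\in\cH_{d,g,r}$ satisfies
\begin{equation}\label{chi_e}
\chi(N_C)=(r+1)d-(r-3)(g-1)=(3g-3+\rho)+\dim\PGL_{r+1}.
\end{equation}
An irreducible component of $\cH_{d,g,r}$ is \textsf{regular} if $H^1(N_C)=0$ for its general
member~$C$. It is then generically smooth of dimension~(\ref{chi_e}).
A component has \textsf{the expected number of moduli} if its image in $\cM_g$ is of dimension
$\min(3g-3,3g-3+\rho)$.
If $\rho\ge0$, classical Brill-Noether theory provides a component with both properties.
If $\rho<-3g+3$, there are no regular components, because $\PGL_{r+1}$ acts on $\cH_{d,g,r}$
with finite stabilizers.
The problem is to determine how much of the interval $-3g+3\le\rho<0$ is realized;
see \cite[Question~1.3]{Pf}.

Sernesi~\cite{S} constructed regular components with the expected number of moduli for
$\rho$ down to about $-g/r$; see also \cite{BE} and~\cite{B2}.
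For $r=3$, Pareschi~\cite{Pa} reached $-3g+o(g)$.
For fixed $r\ge4$ and large~$g$, the best results are due to Lopez~\cite{L1,L2}.
His range is
$$\rho\ge-\Big(2-\frac{6}{r+3}\Big)g+O_r(1),$$
with somewhat larger coefficients, still less than~$2$, if $r=4,6$.
Lopez asked whether it can be extended to $-3g+o(g)$ for every~$r$;
see the discussion after Theorem~1.2 in~\cite{L2} and \cite[Section~1]{B1}.

More is known for linear series that are not required to be very ample or unobstructed.
Let $\cG^r_{g,d}$ be the space of pairs consisting of a smooth curve of genus $g$ and a $g^r_d$ on~it.
Pflueger \cite[Theorem~B]{Pf} shows that $\cG^r_{g,d}$ has a component of dimension $3g-3+\rho$
which is generically finite over its image in $\cM_g$ if $d\le g-1$ and
$$-\Big(\frac{r+1}{\lceil(r+1)/4\rceil}-1\Big)g+O\big(g^{5/6}\big)\le\rho\le0.$$
The coefficient in parentheses equals $3$ only if $4$ divides $r+1$; for $r=4$, it is~$3/2$.
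Finding the correct coefficient for each $r$ is \cite[Question~1.8]{Pf}.
We refer to~\cite{V} for a recent survey.

We answer the questions of Lopez and Pflueger, with a bounded error term.
The starting point is an unramified map $f\!:C_0\lra\bP^r$ whose normal bundle is a sum of
line bundles of degree $g(C_0)-1$.
The obstruction space of $f$ is large.
However, $C_0$ has unramified covers of every degree on which the dimension of
the obstruction space stays bounded.
The obstructions pair with the directions of lines attached to such a cover,
and a bounded number of lines suffices to cancel all of them and to separate the sheets of the cover.
This produces regular components of fixed dimension and arbitrarily large genus.

Several of our tools come from earlier work.
Raynaud~\cite{R} controls cohomology on cyclic covers by the torsion points of a theta divisor.
The removal of obstructions by attaching rational curves is the comb technique of
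Koll\'ar-Miyaoka-Mori~\cite{KMM} and Graber-Harris-Starr~\cite{GHS}.
Secant rational normal curves, and the restricted tangent bundle as a test for
the number of moduli, are used in \cite{S}, \cite{BE}, \cite{L1}, and~\cite{L2}.
The two operations of Section~\ref{unif_sec} are analogues, for embedded curves, of
the symmetry and subadditivity properties in~\cite{Pf}.

The results are stated in Subsection~\ref{res_subs}.
Theorem~\ref{main_thm} is reduced to four propositions in Subsection~\ref{outline_subs};
these are proved in the rest of Section~\ref{main_sec}.
In Section~\ref{unif_sec}, we allow $r$ to vary.

\subsection{Main Results}
\label{res_subs}

\begin{thm}
\label{main_thm}
Suppose $r\ge4$. There exists $c_r\in\Z^+$ such that $\cH_{d,g,r}$ has a regular component
with the expected number of moduli for all integers $d$ and $g$ with
$$-3g+c_r\le\rho(g,r,d)\le0.$$
\end{thm}

Increasing $d$ by one increases $\rho$ by $r+1$.
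Thus, for each $r\ge4$, every sufficiently large genus occurs in a regular component
whose dimension is bounded in terms of $r$ alone.
Theorem~\ref{main_thm} fails for $r=3$: in this case $3g+\rho=4d-12$,
while the genus of a space curve is bounded in terms of its degree.

The next two theorems concern curves in projective spaces of growing dimension.

\begin{thm}
\label{dual_thm}
Suppose $b\ge5$. There exists $c_b'\in\Z^+$ such that $\cH_{d,g,r}$ has a regular component
with the expected number of moduli for all integers $d$, $g$, and $r$ with
$$g-d+r=b\qquad\hbox{and}\qquad -3g+c_b'\le\rho(g,r,d)\le0.$$
\end{thm}

\begin{thm}
\label{unif_thm}
Suppose $0<\epsilon<1$. There exists $g_{\epsilon}\in\Z^+$ such that $\cH_{d,g,r}$ has
a regular component with the expected number of moduli whenever
$$g\ge g_{\epsilon},\qquad r\ge3,\qquad g-d+r\ge4,\qquad\hbox{and}\qquad
-(3-\epsilon)g\le\rho(g,r,d)\le0.$$
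\end{thm}

The condition $g-d+r\ge4$ cannot be dropped.
If $1\le g-d+r\le3$ and $C\in\cH_{d,g,r}$, then $\cO_C(1)$ is special.
Thus, $r+1\le g$ and $\rho\ge-2g$.

Following \cite[Definitions 1.6,1.7]{Pf}, we call a line bundle $L$ on a smooth curve $C$
\textsf{dimensionally proper} if the local dimensions of $\cG^r_{g,d}$ and $G^r_d(C)$ at the complete
series $|L|$ are $\dim\cM_g+\rho$ and $\max(0,\rho)$, respectively.
The \textsf{threshold genus} $\tg(a\times b)$ is the smallest integer such that
in every genus $g\ge\tg(a\times b)$ there is a dimensionally proper line bundle with
$h^0=a$ and $h^1=b$.
Pflueger shows that the limit of $\tg(a\times b)/b$ as $b\lra\infty$ is $1$ if $a\le4$
and lies between $a/4$ and $\lceil a/4\rceil$ in general.

\begin{crl}
\label{tg_crl}
If $a\ge5$ and $b\ge1$, then
$$\frac{ab+3}{4}\le\tg(a\times b)\le\Big\lceil\frac{ab+c_{a-1}}{4}\Big\rceil.$$
In particular, $\tg(a\times b)/b$ converges to $a/4$ as $b\lra\infty$.
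\end{crl}

Indeed, with $r=a-1$ and $d=g+r-b$, we have $3g+\rho=4g-ab$.
The lower bound says that $3g-3+\rho\ge0$.
For the upper bound, the genera $g\ge ab$ are covered by the Brill-Noether theorem.
If $(ab+c_{a-1})/4\le g<ab$, let $C$ be a general member of the component provided by
Theorem~\ref{main_thm}.
By Subsection~\ref{smooth_subs}, $C$ is linearly normal and the Petri map of $\cO_C(1)$ is onto,
so that $|\cO_C(1)|$ is an isolated point of $G^r_d(C)$.
Since $\cH_{d,g,r}$ is a $\PGL_{r+1}$-bundle over an open subset of~$\cG^r_{g,d}$,
(\ref{chi_e}) shows that $\cO_C(1)$ is dimensionally proper.

{\it Remark:} We do not compute $c_r$; it involves the number of zeros of a real-analytic
function on a circle.
For each $r$, the finitely many values $0,1,\ldots,c_r-4$ of $3g-3+\rho$ are left undecided.
We also make no claim that the images of our components in $\cM_g$ are entire components of
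the Brill-Noether loci, since the curves could carry other~$g^r_d$'s.

\section{Proof of Theorem~\ref{main_thm}}
\label{main_sec}

\subsection{Notation: Smooth Curves}
\label{smooth_subs}

Throughout, $r\ge3$, and curves are projective and connected.
Let $T$ be the tangent bundle of~$\bP^r$.
A \textsf{frame} is a set $\Ga$ of $r+2$ points of $\bP^r$ in linearly general position.
Since $\PGL_{r+1}$ acts simply transitively on ordered frames, the evaluation map
$H^0(\bP^r;T)\lra T|_{\Ga}$ is an isomorphism.
If $X\subset\bP^r$ is a curve containing a frame, it follows that $H^0(\bP^r;T)$ injects into
$H^0(T|_X)$. We put
$$e(X)=h^0(T|_X)-(r^2+2r)\ge0.$$
If $C$ is a smooth curve and $\Ga\subset C$ is a frame, it also follows that
\begin{equation}\label{frame_e}
h^0\big(T|_C(-\Ga)\big)=e(C)\qquad\hbox{and}\qquad h^1\big(N_C(-\Ga)\big)=h^1(N_C).
\end{equation}

\begin{dfn}
\label{good_dfn}
A curve $C\in\cH_{d,g,r}$, with $g\ge2$, is \textsf{good} if $H^1(N_C)=0$ and $e(C)=0$.
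\end{dfn}

Both conditions are open.
Since $\chi(T|_C)=\rho+r^2+2r$, we have $e(C)=\rho+h^1(T|_C)$.
Thus, $\rho\le0$ if $C$ is good.
The kernel of the Kodaira-Spencer map $H^0(N_C)\lra H^1(T_C)$ is $H^0(T|_C)$.
If $H^1(N_C)=0$, the rank of this map is therefore $3g-3+\rho-e(C)$.
By generic smoothness, if $\rho\le0$, a component of $\cH_{d,g,r}$ is regular and has the expected
number of moduli if and only if it contains a good curve.

Let $L=\cO_C(1)$, and let $V\subset H^0(L)$ be the space of linear forms.
By the Euler sequence and Serre duality,
\begin{equation}\label{petri_e}
e(C)=(r+1)\big(h^0(L)-r-1\big)+
\dim\,\textnormal{coker}\big(V\otimes H^0(K_C\otimes L^{-1})\lra H^0(K_C)\big).
\end{equation}
Thus, $e(C)=0$ if and only if $C$ is linearly normal and the Petri map of $L$ is onto.
For example, a canonical curve of genus $r+1$ has $e(C)=0$ and $\rho=0$.
It follows that $H^1(T|_C)=0$, so that this curve is good.

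We will use the general position theorem \cite[Section~III.1]{ACGH}:
a general hyperplane meets an irreducible nondegenerate curve of degree $d$ in $\bP^r$ transversally
in $d$ smooth points, any $r$ of which are linearly independent.
As such a hyperplane is spanned by $r$ of these points, the same holds for the hyperplane
spanned by $r$ general points of the curve.
Since $r\ge3$, the line through two general points of the curve is thus not tangent to it
and meets it nowhere else.

We also recall that any $r+3$ points in linearly general position lie on a unique rational normal
curve $R\subset\bP^r$, and that
\begin{equation}\label{rnc_e}
T|_R\approx\cO_{\bP^1}(r+1)^{\oplus r},\qquad N_R\approx\cO_{\bP^1}(r+2)^{\oplus(r-1)}.
\end{equation}
These facts hold for $r=2$ as well. In particular, $e(R)=0$.

\subsection{Notation: Nodal Curves}
\label{nodal_subs}

Suppose $X$ is a nodal curve and $f\!:X\lra\bP^r$ is \textsf{unramified},
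i.e.~$f$ embeds an analytic neighborhood of each point of~$X$.
The normal bundles of these local embeddings form a vector bundle $N_f$ of rank $r-1$ over~$X$.
If $f$ is an inclusion, we write $N_X$ for~$N_f$.
We need the following standard facts; see \cite{HH}, \cite{S}, and \cite[Section~2]{GHS}.

\begin{enumerate}
\item[(N1)] If $H^1(N_f)=0$, the pair $(X,f)$ has a deformation over a smooth base $B$
whose Kodaira-Spencer map identifies $T_0B$ with $H^0(N_f)$.
\item[(N2)] For each node $p$, there is a surjection $N_f\lra T^1_p\approx\C$.
The induced functional on $H^0(N_f)$ is the differential of the smoothing parameter of~$p$.
\item[(N3)] If $Y\subset X$ is a subcurve, $N_f|_Y$ is the sheaf of meromorphic sections of
$N_{f|_Y}$ that have at most simple poles at the nodes $p$ where $Y$ meets the rest of~$X$,
in the direction of the other branch, and no other poles.
The map to $T^1_p$ takes the polar part at~$p$.
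\end{enumerate}

For a nodal curve $X\subset\bP^r$, let $N_X'$ be the kernel of $N_X\lra\bigoplus_pT^1_p$.
Suppose $H^1(N_X')=0$. Then $H^1(N_X)=0$ and $H^0(N_X)$ surjects onto $\bigoplus_pT^1_p$.
By (N1) and~(N2), $X$ is a flat limit of smooth curves~$X_t$.
If $X$ contains a frame, then by semicontinuity the nearby curves $X_t$ are nondegenerate and
\begin{equation}\label{semicont_e}
H^1(N_{X_t})=0,\qquad e(X_t)\le e(X).
\end{equation}
If $X=Y\cup Z$, where $Z$ is a smooth component, $Y$ is the union of the other components,
and $\Ga=Y\cap Z$, then (N3) gives an exact sequence
\begin{equation}\label{glue_e}
0\lra N_X|_Z(-\Ga)\lra N_X'\lra N_Y'\lra0.
\end{equation}
The first term contains $N_Z(-\Ga)$ as a subsheaf of full rank.
Thus, its $H^1$ vanishes if that of $N_Z(-\Ga)$ does.

\subsection{Outline of the Proof of Theorem~\ref{main_thm}}
\label{outline_subs}

The first three propositions below produce regular components of bounded dimension.
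The last one corrects the number of moduli and fills in the remaining degrees and genera.

\begin{prp}
\label{seed_prp}
Suppose $r\ge4$, and let $\sigma=5\cdot3^r$.
There exist a smooth curve $C_0$ of genus $\sigma(r+1)+1$, a line bundle $\theta$ of degree
$g(C_0)-1$ on~$C_0$, and a nondegenerate unramified map $f\!:C_0\lra\bP^r$
of degree $\sigma(r-3)$ such that $N_f\approx\theta^{\oplus(r-1)}$.
\end{prp}

\begin{prp}
\label{cover_prp}
Suppose $C_0$ is a smooth curve of positive genus and $\theta$ is a line bundle of degree $g(C_0)-1$.
There exists $h\in\Z^+$ such that for every $n\in\Z^+$ there is a connected unramified cover
$\pi_n\!:C_n\lra C_0$ of degree $n$ with $h^1(\pi_n^*\theta)\le h$.
\end{prp}

\begin{prp}
\label{comb_prp}
Suppose $C$ is a smooth curve of genus $g\ge2$ and $f\!:C\lra\bP^r$ is a nondegenerate unramified
map of degree~$d$, not necessarily birational onto its image. If
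$$m\ge3\big(h^1(N_f)+2r-2\big),$$
there exists $C'\in\cH_{d+m,g,r}$ such that $H^1(N_{C'})=0$.
\end{prp}

\begin{prp}
\label{secant_prp}
Suppose $C\in\cH_{d,g,r}$, $g\ge2$, and $H^1(N_C)=0$.
In each of the following cases, there exists a curve $C'$ with $H^1(N_{C'})=0$ such that
\begin{enumerate}
\item[(a)] $C'\in\cH_{d+r,g+r+1,r}$ and $e(C')\le e(C)$;
\item[(b)] $C'\in\cH_{d+r,g+r+2,r}$ and $e(C')\le\max(e(C)-1,0)$;
\item[(c)] $C'\in\cH_{d+r-1,g+r,r}$ and $e(C')\le e(C)$.
\end{enumerate}
\end{prp}

Operations (a) and (c) both increase $g-d+r$ by one.
The former preserves $\rho$, while the latter decreases it by one.
Starting from a canonical curve, we recover the range of~\cite{S}:
\begin{equation}\label{sernesi_e}
0\le-\rho<g-d+r\qquad\Longrightarrow\qquad \cH_{d,g,r}~\hbox{contains a good curve}.
\end{equation}

We now deduce Theorem~\ref{main_thm}. Fix $r\ge4$.
We call $(g-1,d)\in\Z^2$ the \textsf{type} of a curve of genus $g$ and degree~$d$, and put
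$$\mathbf s=\sigma(r+1,r-3),\qquad\mathbf t=(0,1),\qquad
\mathbf u=(r+1,r),\qquad\mathbf w=(r+2,r).$$
With $f$ and $\pi_n$ as in Propositions~\ref{seed_prp} and~\ref{cover_prp},
the map $f\circ\pi_n$ is unramified and
$$h^1(N_{f\circ\pi_n})=h^1(\pi_n^*N_f)\le(r-1)h\qquad\forall\,n\in\Z^+.$$
Let $m_0=3(r-1)(h+2)$.
By Proposition~\ref{comb_prp}, for all $n\ge1$ and $m\ge m_0$ there is a smooth nondegenerate
curve $C\subset\bP^r$ of type $n\mathbf s+m\mathbf t$ with $H^1(N_C)=0$.
Since $H^0(T_C)=0$, (\ref{chi_e}) gives
$$e(C)\le h^0(T|_C)\le h^0(N_C)=(r+1)m.$$
This bound does not depend on~$n$.
By parts (b) and (a) of Proposition~\ref{secant_prp}, there is a good curve of type
\begin{equation}\label{types_e}
n\mathbf s+m\mathbf t+j\mathbf w+k\mathbf u
\qquad\hbox{whenever}\quad n\ge1,~~m\ge m_0,~~j\ge(r+1)m,~~k\ge0.
\end{equation}

The subgroup $\Lambda=\Z\mathbf s+\Z\mathbf u$ has finite index in~$\Z^2$.
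Since $\mathbf w-\mathbf u=(1,0)$, the vectors $\mathbf t$ and $\mathbf w$ generate $\Z^2/\Lambda$.
By adding multiples of the index, first to $m$ and then to~$j$, we can represent each class in
$\Z^2/\Lambda$ by a vector $m\mathbf t+j\mathbf w$ with $m\ge m_0$ and $j\ge(r+1)m$.
Fix a finite set $F$ of such representatives.
Every pair of integers $(g-1,d)$ can be written as
$$(g-1,d)=n\mathbf s+k\mathbf u+\mathbf v\qquad\hbox{with}\quad n,k\in\Z,~~\mathbf v\in F.$$
Applying the linear forms $(x,y)\mapsto(r+1)y-(r-3)x$ and $(x,y)\mapsto rx-(r+1)y$, we find that
$$3g+\rho=3(r+1)k+O_r(1)\qquad\hbox{and}\qquad -\rho=3\sigma(r+1)n+O_r(1).$$
Thus, there exists $c\in\Z^+$, dependent only on~$r$, such that
$k\ge0$ and $n\ge1$ if $3g+\rho\ge c$ and $-\rho\ge c$.
In this case, $\cH_{d,g,r}$ contains a good curve by~(\ref{types_e}).

Let $c_r=3(r+1)c$, and suppose $-3g+c_r\le\rho\le0$.
If $-\rho\ge c$, the previous paragraph applies. If $-\rho<c$, then
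$$g-d+r=\frac{g-\rho}{r+1}\ge\frac{g}{r+1}\ge c>-\rho,$$
and (\ref{sernesi_e}) applies.
Theorem~\ref{main_thm} thus follows from the four propositions.

\subsection{Proofs of Propositions~\ref{seed_prp} and~\ref{cover_prp}}
\label{seed_subs}

For $r=4,5,7$, a normal bundle of the required form is provided by a complete intersection of
three quintics, four cubics, and six quadrics, respectively.
We give a different construction, which works for every $r\ge4$.

Let $\nu_0=5$ and $\nu_1=\ldots=\nu_r=3$.
For $j=0,\ldots,r$, choose general polynomials $P_j,Q_j\in\C[t]$ with
$$\deg P_j=r-4\qquad\hbox{and}\qquad\deg Q_j=\nu_j,$$
and put $A_j=P_jQ_j$.
The roots of $A_0\cdots A_r$ are simple and form a set $\Si\subset\C$ of $r^2+1$ points.
Let $C_0$ be the smooth curve with function field
$$\C(t,y_0,\ldots,y_r),\qquad y_j^{\nu_j}=Q_j(t).$$
Since the polynomials $Q_j$ have simple and disjoint roots, $t$ defines a Galois cover
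$\pi\!:C_0\lra\bP^1$ of degree $\prod\nu_j=\sigma$.
At a point over a root of~$Q_j$, the function $y_j$ is a local coordinate.
Elsewhere $\pi$ is unramified, including over~$\infty$, because $\deg Q_j=\nu_j$.
By Riemann-Hurwitz,
$$2g(C_0)-2=\sigma\Big(-2+\sum_{j=0}^r(\nu_j-1)\Big)=2\sigma(r+1).$$

We define
$$f=[P_0y_0:\ldots:P_ry_r]\!:C_0\lra\bP^r.$$
The functions $P_jy_j$ transform by distinct characters of the Galois group, so $f$ is nondegenerate.
Each of them has a pole of order $r-3$ at every point over $\infty$ and a simple zero at every
point over a root of~$A_j$, and has no other zeros or poles.
Thus, $\deg f=\sigma(r-3)$.
Furthermore, if $\Delta\subset\bP^r$ is the union of the coordinate hyperplanes,
then $f^*\Delta$ is the reduced divisor $\wt\Si=\pi^{-1}(\Si)$.

Let $W=\{s\in\C^{r+1}\!:\sum s_j=0\}$.
The map $s\mapsto\sum s_j\,dx_j/x_j$ identifies $W\otimes\cO$ with $\Om_{\bP^r}(\log\Delta)$.
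Since $\pi$ is unramified outside of~$\Si$, we also have $\Om_{C_0}(\wt\Si)=\pi^*\Om_{\bP^1}(\Si)$.
The logarithmic differential
\begin{equation}\label{logdiff_e}
f^*\Om_{\bP^r}(\log\Delta)\lra\Om_{C_0}(\wt\Si)
\end{equation}
is the pullback by $\pi$ of the homomorphism
$$\phi\!:W\otimes\cO_{\bP^1}\lra\Om_{\bP^1}(\Si),\qquad
\phi(s)=\sum_{j=0}^rs_j\omega_j,\qquad\hbox{where}\quad
\omega_j=\frac{dP_j}{P_j}+\frac{dQ_j}{\nu_jQ_j}.$$
The form $\phi(s)$ has no pole at $\infty$, since all $\omega_j$ have the same residue there.
Let $E=\ker\phi$.

\begin{lmm}
\label{balanced_lmm}
For general $P_j$ and $Q_j$, the homomorphism $\phi$ is surjective and
$E\approx\cO_{\bP^1}(-r-1)^{\oplus(r-1)}$.
\end{lmm}

{\it Proof:} The bundle $E$ has rank $r-1$.
Since $\deg\Om_{\bP^1}(\Si)=r^2-1$, the degree of $E$ is at least $-(r-1)(r+1)$,
with equality if and only if $\phi$ is surjective.
If $H^0(E(r))=0$, every summand of $E$ has degree at most $-r-1$, and both claims follow.

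A section of $E(r)$ is a tuple of polynomials $s_0,\ldots,s_r$ of degree at most $r$ such that
$\sum s_j=0$ and $\sum s_j\omega_j=0$.
Taking residues, we see that $A_j$ divides~$s_j$.
Since $\deg A_0=r+1$ and $\deg A_j=r-1$ for $j\ge1$,
$$s_0=0\qquad\hbox{and}\qquad s_j=(u_j+v_jt)A_j\quad\forall\,j\ge1,$$
for some $u_j,v_j\in\C$. The two equations become
\begin{equation}\label{linsys_e}
\sum_{j=1}^r(u_j+v_jt)P_jQ_j=0,\qquad
\sum_{j=1}^r(u_j+v_jt)\,t\big(P_j'Q_j+\tfrac13P_jQ_j'\big)=0.
\end{equation}
The absence of nonzero solutions $(u,v)$ is a Zariski open condition on the coefficients of
$P_j$ and~$Q_j$.
It is thus enough to verify it for one choice of polynomials of degrees {\it at most} $r-4$ and~$3$.
Take
$$P_j=t^{p_j},\quad Q_j=t^{q_j},\qquad\hbox{where}\quad q_j=\min(j-1,3),\quad p_j=j-1-q_j.$$
The numbers $\alpha_j=p_j+q_j/3$ are strictly increasing, and (\ref{linsys_e}) reads
$$\sum_{j=1}^r\big(u_jt^{j-1}+v_jt^j\big)=0,\qquad
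\sum_{j=1}^r\alpha_j\big(u_jt^{j-1}+v_jt^j\big)=0.$$
The coefficients of $t^0$ and $t^r$ in the first equation give $u_1=v_r=0$.
For $1\le j\le r-1$, the coefficients of $t^j$ give
$$u_{j+1}+v_j=0\qquad\hbox{and}\qquad\alpha_{j+1}u_{j+1}+\alpha_jv_j=0.$$
Thus, $u_{j+1}=v_j=0$.\hfill$\Box$

Away from $\wt\Si$, the map (\ref{logdiff_e}) is the usual differential
$f^*\Om_{\bP^r}\lra\Om_{C_0}$.
By Lemma~\ref{balanced_lmm}, $f$ is unramified there and $N_f^*=\pi^*E$.
If $x\in\wt\Si$, there are local coordinates $z_1,\ldots,z_r$ at $f(x)$ such that
$\Delta=\{z_1=0\}$, and $f^*z_1$ is a local coordinate at~$x$.
Thus, $f$ is unramified at~$x$.
If a local section
$$\xi_1\frac{dz_1}{z_1}+\xi_2\,dz_2+\ldots+\xi_r\,dz_r$$
lies in the kernel of~(\ref{logdiff_e}), then $\xi_1(x)=0$ and the section lies in $f^*\Om_{\bP^r}$.
The two differentials therefore have the same kernel near $x$ as well. We conclude that
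$$N_f\approx\pi^*E^*\approx\theta^{\oplus(r-1)},\qquad\hbox{where}\quad\theta=\pi^*\cO_{\bP^1}(r+1).$$
Since $\deg\theta=\sigma(r+1)=g(C_0)-1$, this proves Proposition~\ref{seed_prp}.

We turn to Proposition~\ref{cover_prp}. The set
$$\Theta=\big\{\eta\in\Pic^0(C_0)\!:h^0(\theta\otimes\eta)>0\big\}$$
is a translate of the theta divisor.
Since torsion points are dense, some nonzero torsion point lies outside of~$\Theta$.
Write $\Pic^0(C_0)$ as the quotient of a vector space by a lattice.
This torsion point is the image of a rational multiple of a primitive lattice vector~$\lambda$.
The map
$$\gamma\!:\R/\Z\lra\Pic^0(C_0),\qquad\gamma(s)=[s\lambda],$$
is an injective real-analytic homomorphism whose image is not contained in~$\Theta$.
The set $\gamma^{-1}(\Theta)$ is a proper closed real-analytic subset of the circle
and so is finite. Choose
$$h\ge\sum_{s\in\gamma^{-1}(\Theta)}\!\!h^0\big(\theta\otimes\gamma(s)\big).$$
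The line bundle $\gamma(1/n)$ has order exactly~$n$.
It determines a connected unramified cyclic cover $\pi_n\!:C_n\lra C_0$ of degree $n$ with
$\pi_{n*}\cO_{C_n}=\bigoplus_{k=0}^{n-1}\gamma(k/n)$.
Since $\chi(\pi_n^*\theta)=0$, the projection formula gives
$$h^1(\pi_n^*\theta)=h^0(\pi_n^*\theta)=\sum_{k=0}^{n-1}h^0\big(\theta\otimes\gamma(k/n)\big)\le h,$$
as claimed.

\subsection{Proof of Proposition~\ref{comb_prp}}
\label{comb_subs}

The maps to which we apply this proposition are far from injective.
We begin with a criterion for removing the nodes and the double points simultaneously.

\begin{lmm}
\label{embed_lmm}
Suppose $X$ is a nodal curve and $\varphi\!:X\lra\bP^r$ is an unramified map such that
$H^1(N_{\varphi})=0$ and $N_{\varphi}$ is globally generated. If the evaluation map
\begin{equation}\label{eval_e}
H^0(N_{\varphi})\lra N_{\varphi}|_p\oplus N_{\varphi}|_q
\end{equation}
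is onto whenever $p\neq q$ and $\varphi(p)=\varphi(q)$, then
$\varphi$ has arbitrarily small deformations that are embeddings of smooth curves.
\end{lmm}

{\it Proof:} Let $\cX\lra B$ and $\Phi\!:\cX\lra B\times\bP^r$ be the deformation in~(N1),
with $B$ a small ball. We can assume that $\Phi$ is unramified.
By (N2) and global generation, the smoothing parameter of each node has nonzero differential.
Thus, the singular fibers lie over a subset of $B$ of measure zero.

Since $\Phi$ is locally injective, the set
$$Z=\big\{(x,x')\in\cX\times_B\cX\!:x\neq x',~\Phi(x)=\Phi(x')\big\}$$
is closed in $\cX\times_B\cX$ and thus proper over~$B$.
Suppose $(p,q)\in Z$ lies over $0\in B$.
The map $\Phi$ identifies a neighborhood of $p$ with a flat family of local complete intersections,
given by $r-1$ equations $G_p(\beta,y)=0$ on an open subset of $B\times\bP^r$.
This is so whether or not $p$ is a node.
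These equations trivialize $N_{\varphi}$ near~$p$, and the partial derivative
$\partial_{\beta}G_p$ at $(0,\varphi(p))$ is the evaluation map
$H^0(N_{\varphi})\lra N_{\varphi}|_p$, up to sign.
The same applies to~$q$.
Near $(p,q)$, the set $Z$ is identified with the zero set of $(G_p,G_q)$,
which is a submersion by~(\ref{eval_e}).
Thus, $Z$ is a manifold of dimension
$$\dim B+r-2(r-1)<\dim B$$
near $(p,q)$.
By properness, finitely many such neighborhoods cover $Z$ after $B$ is shrunk.
The image of $Z$ in $B$ then has measure zero.
Over any point outside of the two sets of measure zero, the fiber is smooth and
$\Phi$ is injective and unramified.\hfill$\Box$

Let $f\!:C\lra\bP^r$ be as in Proposition~\ref{comb_prp}.
Given distinct points $x_1,\ldots,x_k\in C$ and one-dimensional subspaces
$\lambda_i\subset N_f|_{x_i}$,
let $N_k$ be the sheaf of meromorphic sections of $N_f$ with at most a simple pole at each $x_i$,
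in the direction~$\lambda_i$, and no other poles.
For an effective divisor $D\in C^{(2)}$ of degree two, the Serre dual of $H^1(N_k(-D))$ is
$$U_k(D)=\big\{s\in H^0\big(N_f^*\otimes K_C(D)\big)\!:
s(x_i)|_{\lambda_i}=0~~\forall\,i\le k\big\}.$$
Its dimension is upper semicontinuous in~$D$, and
$$\dim U_0(D)\le h^1(N_f)+2(r-1)\qquad\forall\,D\in C^{(2)}.$$

We choose the pairs $(x_i,\lambda_i)$ inductively.
Suppose the maximum of $\dim U_k(D)$ is positive, and let $S\subset C^{(2)}$ be the closed subset
on which it is attained.
In each irreducible component of $S$, pick a divisor $D_{\alpha}$ and a nonzero element
$s_{\alpha}\in U_k(D_{\alpha})$.
For a general pair $(x_{k+1},\lambda_{k+1})$, none of the finitely many covectors
$s_{\alpha}(x_{k+1})$ vanishes on~$\lambda_{k+1}$.
With this choice, either the maximum decreases, or it is attained on a closed subset of $S$
that contains no irreducible component of~$S$.
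As $\dim C^{(2)}=2$, the maximum decreases at least once in every three steps.
Once it is zero, we choose the remaining pairs arbitrarily, over new points.
By the assumption on~$m$,
\begin{equation}\label{twopoint_e}
H^1\big(N_m(-D)\big)=0\qquad\forall\,D\in C^{(2)}.
\end{equation}
In particular, $H^1(N_m)=0$, and the sections of $N_m$ take arbitrary values at any two distinct
points of~$C$.

Let $\ell_i\subset\bP^r$ be a line through $f(x_i)$ whose tangent space projects onto~$\lambda_i$.
We form an abstract nodal curve $X$ of genus $g$ by attaching a copy of $\ell_i$ to $C$ at $x_i$,
and nowhere else, for each~$i$.
The map $f$ extends to an unramified map $\varphi\!:X\lra\bP^r$ of degree $d+m$.
By~(N3), there is an exact sequence
$$0\lra\bigoplus_{i=1}^mN_{\varphi}|_{\ell_i}(-x_i)\lra N_{\varphi}\lra N_m\lra0.$$
The bundle $N_{\varphi}|_{\ell_i}(-x_i)$ contains $N_{\ell_i}(-x_i)\approx\cO^{\oplus(r-1)}$
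as a subsheaf of full rank.
It is therefore globally generated and has vanishing~$H^1$.
It follows that $H^1(N_{\varphi})=0$, every section of $N_m$ extends over~$X$,
and $N_{\varphi}$ is globally generated.

Suppose $p\neq q$ and $\varphi(p)=\varphi(q)$.
If $p,q\in C$, then (\ref{eval_e}) is onto by~(\ref{twopoint_e}).
Otherwise, we can assume that $p\in\ell_i-\{x_i\}$.
Since $\varphi$ is injective on $\ell_i$, $q\not\in\ell_i$.
The sections supported on $\ell_i$ span $N_{\varphi}|_p$ and vanish at~$q$.
Along with global generation at~$q$, this shows that (\ref{eval_e}) is onto.
By Lemma~\ref{embed_lmm}, $\varphi$ deforms to an embedding of a smooth curve~$C'$.
Nondegeneracy and the vanishing of $H^1$ of the normal bundle persist under small deformations.
This proves Proposition~\ref{comb_prp}.

\subsection{Proof of Proposition~\ref{secant_prp}}
\label{secant_subs}

The constructions in this subsection are of a standard kind; see \cite{S}, \cite{BE}, and~\cite{L2}.
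We give full proofs, as we need the strict decrease in~(b) and, in Subsection~\ref{sum_subs},
the last statement of the next lemma.
We say that two smooth curves \textsf{meet simply along $\Ga$} if their intersection is
the finite set $\Ga$ and their tangent lines are distinct at each point of~$\Ga$.

\begin{lmm}
\label{simple_lmm}
Suppose $C\in\cH_{d,g,r}$ and $g\ge2$.
\begin{enumerate}
\item[(1)] If $\Ga\subset C$ is a general set of $r+3$ points, the rational normal curve $R$ through
$\Ga$ meets $C$ simply along~$\Ga$.
\item[(2)] If $\Ga\subset C$ is a general set of $r+2$ points and $p\in\Ga$,
a general rational normal curve $R$ through $\Ga$ meets $C$ simply along~$\Ga$.
Its osculating plane at $p$ does not contain the tangent line of $C$ at~$p$.
\end{enumerate}
\end{lmm}

{\it Proof:} Take $r+1$ general points $p_0,\ldots,p_r$ of $C$ as the coordinate points.
Since $d>r$, the general position theorem provides for each $i$ a point of $C$ at which
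$x_i$ vanishes, but no other coordinate does.
Comparing poles, we see that $1/x_0,\ldots,1/x_r$ are linearly independent on~$C$.
Thus, the image $C^*$ of $C$ under the Cremona transformation $[x_i]\mapsto[1/x_i]$ is nondegenerate.
This transformation is an involution of the complement of the coordinate hyperplanes.
A rational normal curve through $p_0,\ldots,p_r$ meets these hyperplanes only at the points~$p_i$,
and its Cremona image is a line.

In case (1), this line joins two general points of~$C^*$.
It is not tangent to $C^*$ and meets it nowhere else.
Thus, $R\cap C=\Ga$, and $R$ is not tangent to $C$ at the last two points of~$\Ga$.
By symmetry, the latter holds at all points of a general~$\Ga$.

In case (2), we can assume that $\Ga=\{p_0,\ldots,p_r,p\}$ and $p=[1:\ldots:1]$.
The rational normal curves through $\Ga$ form the irreducible family
$$t\longmapsto\Big[\frac1{1+\tau_0t}:\ldots:\frac1{1+\tau_rt}\Big],
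\qquad\tau_0,\ldots,\tau_r\in\C~~\hbox{distinct}.$$
A general line through $p$ meets $C^*$ only at~$p$, so $R\cap C=\Ga$ for a general~$\tau$.
The absence of tangencies along $\Ga$ is an open condition on~$\tau$,
which is satisfied for some $\tau$ by~(1).
The osculating plane at $p$ is spanned by the vectors $(1)_i$, $(\tau_i)_i$, and~$(\tau_i^2)_i$.
The tangent line of $C$ is spanned by $(1)_i$ and a vector $(z_i)_i$ with, say, $z_0\neq z_1$.
These four vectors are linearly independent if $\tau_0=\tau_1$ and $\tau_1,\tau_2,\tau_3$ are distinct.
Thus, they are independent for a general~$\tau$.\hfill$\Box$

Let $X=C\cup R$, with $\Ga$ and $R$ as in either part of Lemma~\ref{simple_lmm}.
This is a nodal curve of degree $d+r$ and genus $g+|\Ga|-1$.
By~(\ref{rnc_e}), $H^1(N_R(-\Ga))=0$. Thus, $H^1(N_X')=0$ by~(\ref{glue_e}).
Since $e(R)=0$, every section of $T|_X$ is uniquely the sum of a vector field on $\bP^r$ and
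a section that vanishes on~$R$. It follows that
$$e(X)=h^0\big(T|_C(-\Ga)\big).$$
If $|\Ga|=r+2$, this number is $e(C)$ by~(\ref{frame_e}).
Imposing one more general point decreases it, unless it is zero.
Parts (a) and (b) of Proposition~\ref{secant_prp} now follow from~(\ref{semicont_e}).

For part (c), let $H$ be a general hyperplane and let $\Ga$ consist of $r+1$ points of $C\cap H$.
The rational normal curves of $H$ through $\Ga$ form a family of dimension $r-2>0$,
and each other point of $C\cap H$ lies on only one of them.
Thus, a general member $R$ of this family meets $C$ only along~$\Ga$.
Since $C$ is transverse to~$H$, the curve $X=C\cup R$ is nodal, of degree $d+r-1$ and genus $g+r$.
For the same reason, the poles in (N3) are transverse to $N_{R/H}$, and there is an exact sequence
$$0\lra N_{R/H}(-\Ga)\lra N_X|_R(-\Ga)\lra\cO_{\bP^r}(1)|_R\lra0.$$
By (\ref{rnc_e}) applied in~$H$, the outer terms are $\cO_{\bP^1}^{\oplus(r-2)}$ and
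$\cO_{\bP^1}(r-1)$. Thus, $H^1(N_X')=0$ by~(\ref{glue_e}).
The bundle $T|_R$ is an extension of $\cO_{\bP^1}(r-1)$ by $\cO_{\bP^1}(r)^{\oplus(r-1)}$,
so $H^0(T|_R(-\Ga))=0$.
The restriction $H^0(T|_X)\lra H^0(T|_C)$ is therefore injective, i.e.~$e(X)\le e(C)$.
Part~(c) follows from~(\ref{semicont_e}).
This finishes the proof of Proposition~\ref{secant_prp} and of Theorem~\ref{main_thm}.

\section{Proofs of Theorems~\ref{dual_thm} and~\ref{unif_thm}}
\label{unif_sec}

\subsection{Summary}
\label{summ_subs}

In this section, we index curves by
$$a=r+1,\qquad b=g-d+r,\qquad\hbox{and}\qquad\delta=-\rho.$$
In these terms,
$$g=ab-\delta,\qquad d=g+a-b-1,\qquad\hbox{and}\qquad3g+\rho=3ab-4\delta.$$
Let $\cR$ be the set of triples $(a,b,\delta)$, with $a\ge4$, that are realized by good curves.
By (\ref{sernesi_e}), Proposition~\ref{secant_prp}(a), and Theorem~\ref{main_thm}, respectively,
\begin{align}
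a\ge4,\quad0\le\delta<b\qquad&\Longrightarrow\qquad(a,b,\delta)\in\cR;\label{R1_e}\\
(a,b,\delta)\in\cR\qquad&\Longrightarrow\qquad(a,b+1,\delta)\in\cR;\label{R2_e}\\
a\ge5,\quad0\le4\delta\le3ab-c_{a-1}\qquad&\Longrightarrow\qquad(a,b,\delta)\in\cR.\label{R3_e}
\end{align}
We need two more operations. They are established in the next two subsections.

\begin{prp}
\label{dual_prp}
If $(a,b,\delta)\in\cR$ and $b\ge2$, then $(b+2,a,\delta+a-1)\in\cR$.
\end{prp}

\begin{prp}
\label{sum_prp}
If $(a,b,\delta),(a,b',\delta')\in\cR$, then $(a,b+b'+2,\delta+\delta')\in\cR$.
\end{prp}

We first deduce Theorem~\ref{dual_thm}, with $c_b'=c_{b-1}+12b$.
Suppose $b\ge5$ and $0\le4\delta\le3ab-c_b'$. In particular, $a\ge4$.
If $\delta<b$, then (\ref{R1_e}) applies. Otherwise, $\delta-b+1>0$ and
$$3b(a-2)-4(\delta-b+1)=(3ab-4\delta)-2b-4\ge c_{b-1}.$$
Thus, $(b,a-2,\delta-b+1)\in\cR$ by~(\ref{R3_e}), and $(a,b,\delta)\in\cR$ by
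Proposition~\ref{dual_prp}.

We next deduce Theorem~\ref{unif_thm}.
If $0\le\delta\le(3-\epsilon)g$, then $ab\ge g$ and
$$\delta\le\frac{3-\epsilon}{4-\epsilon}\,ab\le\Big(\frac34-\frac{\epsilon}{16}\Big)ab.$$
It is thus enough to show that for every $\kappa\in(0,1/2)$
\begin{equation}\label{unif_e}
a,b\ge4,\quad0\le\delta\le\big(\tfrac34-\kappa\big)ab\qquad\Longrightarrow\qquad(a,b,\delta)\in\cR,
\end{equation}
provided $ab$ is sufficiently large in terms of~$\kappa$.

Choose $k\ge5$ so that $3k/(4k+8)>3/4-\kappa$, and put
$$\delta_a=\Big\lfloor\frac{3ak-c_k'}{4}\Big\rfloor\qquad\hbox{and}\qquad
n=\Big\lfloor\frac{b}{k+2}\Big\rfloor.$$
Suppose $a$ and $b$ are both large, so that $\delta_a\ge0$ and $n\ge1$.
By Theorem~\ref{dual_thm}, $(a,k,\delta)\in\cR$ if $0\le\delta\le\delta_a$.
Applying Proposition~\ref{sum_prp} $n-1$ times, we obtain $(a,n(k+2)-2,\delta)\in\cR$
if $0\le\delta\le n\delta_a$.
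By~(\ref{R2_e}), $(a,b,\delta)\in\cR$ for the same values of~$\delta$.
As $a$ and $b$ both tend to infinity, $n\delta_a/ab$ converges to $3k/(4k+8)$.
Thus, there exists $k'$ such that (\ref{unif_e}) holds whenever $a,b\ge k'$.

If $5\le\min(a,b)<k'$, only finitely many of the constants in Theorems~\ref{main_thm}
and~\ref{dual_thm} are involved.
Since $3ab-4\delta\ge4\kappa ab$, these two theorems give (\ref{unif_e}) for large~$ab$.

For the remaining case, $\min(a,b)=4$, we use the theorem of Pareschi~\cite{Pa}.
It states that there is a function
$$F(d)=\frac{d^{3/2}}{6\sqrt2}+O(d)$$
such that $\cH_{d,g,3}$ has a regular component with the expected number of moduli if
$d\ge20$, $\rho<0$, and $g\le F(d)$.
Suppose $a=4$ and $0<\delta\le(3-4\kappa)b$.
Then $g\le4b$ and $d=3b-\delta+3>4\kappa b$, so Pareschi's theorem applies if $b$ is large.
The case $\delta=0$ is covered by~(\ref{R1_e}).
This proves (\ref{unif_e}) for $a=4$ and every~$\kappa$.
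Finally, suppose $b=4$ and $a$ is large. If $\delta<4$, then (\ref{R1_e}) applies.
Otherwise, $0\le\delta-3\le(3-2\kappa)(a-2)$.
By the previous case with $\kappa/2$ in place of~$\kappa$, $(4,a-2,\delta-3)\in\cR$.
Thus, $(a,4,\delta)\in\cR$ by Proposition~\ref{dual_prp}.

\subsection{Proof of Proposition~\ref{dual_prp}}
\label{dual_subs}

\begin{lmm}
\label{residual_lmm}
Suppose $C\subset\bP^r$ is a good curve, $L=\cO_C(1)$, and $M=K_C\otimes L^{-1}$ is very ample with
$h^0(M)\ge4$. Then the image of $C$ under $|M|$ is good.
\end{lmm}

{\it Proof:} The Petri maps of $L$ and $M$ are the same.
Thus, $e$ vanishes for the second embedding by~(\ref{petri_e}).
The bundle $N_C^*\otimes L$ is the kernel of the map from $H^0(L)\otimes\cO_C$ to
the bundle of $1$-jets of~$L$.
Therefore, $H^1(N_C)^*=H^0(N_C^*\otimes L\otimes M)$ is the space of tensors
$\sum s_i\otimes t_i\in H^0(L)\otimes H^0(M)$ such that
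$$\sum s_it_i=0\qquad\hbox{and}\qquad\sum s_i't_i=0$$
in local trivializations.
Given the first equation, the second is equivalent to $\sum s_it_i'=0$.
This space is thus unchanged when $L$ and $M$ are interchanged.\hfill$\Box$

Let $C$ be a good curve with invariants $(a,b,\delta)$, where $b\ge2$, and let $L=\cO_C(1)$.
We show that one application of Proposition~\ref{secant_prp}(b) makes the residual series very ample.

The series $|K_C\otimes L^{-1}|$ has no base points,
because the Petri map is onto and $|K_C|$ has none.
By Riemann-Roch, for every $D\in C^{(2)}$
$$h^0\big(L(D)\big)=h^0\big(K_C\otimes L^{-1}(-D)\big)+r+3-b\le r+2.$$
Since $b\ge2$, the left-hand side equals $r+1$ outside of a subset of $C^{(2)}$ of dimension
at most one.
The members of all the linear systems $|L(D)|$ thus form a family of dimension at most $r+2$.
A general divisor $\Ga$ of degree $r+3$ is contained in none of them, i.e.
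\begin{equation}\label{va_e}
h^1\big(K_C\otimes L^{-1}(\Ga-D)\big)=h^0\big(L(D-\Ga)\big)=0\qquad\forall\,D\in C^{(2)}.
\end{equation}

Let $X=C\cup R$ be the nodal curve of Lemma~\ref{simple_lmm}(1), and put $M=\omega_X(-1)$.
By~(\ref{va_e}), the line bundle $M|_C=K_C\otimes L^{-1}(\Ga)$ is nonspecial and very ample.
By Riemann-Roch, $h^0(M|_C)=b+2$.
The degree of $M|_R$ is $(r+3)-2-r=1$.
A section of $\cO_X(1)$ or of $M$ that vanishes on $C$ has $r+3$ zeros on $R$ and so is zero.
Thus, $h^0(\cO_X(1))=r+1$.
By duality and Riemann-Roch, $h^0(M)=b+2$, and the restriction
$H^0(M)\lra H^0(M|_C)$ is an isomorphism.

It follows that $|M|$ embeds~$C$.
In particular, it separates the points of~$\Ga$ and therefore maps $R$ isomorphically onto
a line~$\ell$.
The linear forms that vanish on $\ell$ are the elements of
$$H^0\big(M|_C(-\Ga)\big)=H^0\big(K_C\otimes L^{-1}\big).$$
Since this series has no base points, the scheme-theoretic intersection of $\ell$ with the image of
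$C$ is the reduced scheme~$\Ga$. Thus, $|M|$ embeds~$X$.

By Subsection~\ref{secant_subs}, $X$ is a flat limit of good curves $X_t$ with invariants
$(a,b+2,\delta+a-1)$.
The dimension of $H^0(K_{X_t}(-1))$ is $b+2=h^0(M)$, so the sections of $M$ extend over the family.
Thus, $K_{X_t}(-1)$ is very ample for small~$t$.
By Lemma~\ref{residual_lmm}, it embeds $X_t$ as a good curve in $\bP^{b+1}$.
The invariants of this curve are $(b+2,a,\delta+a-1)$.

\subsection{Proof of Proposition~\ref{sum_prp}}
\label{sum_subs}

Let $C,C'\subset\bP^r$ be good curves that realize the two triples.
Choose $(\Ga,p,R)$ for $C$ and $(\Ga',p',R')$ for $C'$ as in Lemma~\ref{simple_lmm}(2).
After moving $C'$ by a projective transformation, we can assume that $R'=R$.
We identify $\bP^r$ with the space of binary forms of degree $r$ so that $R$ consists of the
$r$th powers. The group $\PGL_2$ then acts on $\bP^r$ and preserves~$R$.
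Let $S\subset\bP^r$ be the closed subset of forms with at most two distinct roots.
The stabilizer of a point of $\bP^r-S$ is finite, and that of a point of $S-R$ is one-dimensional.

We claim that $C\not\subset S$.
We can assume that $p$ is the polynomial $z^r$, and use the coefficients of
$z^r+\xi_1z^{r-1}+\ldots+\xi_r$ as affine coordinates.
The osculating plane of $R$ at $p$ is given by $\xi_3=\ldots=\xi_r=0$.
A point of $S$ near $p$ has small roots $\alpha$ and $\beta$, possibly equal,
of multiplicities $i$ and $r-i$ with $0<i<r$.
If $\xi_1=\xi_2=0$, then
$$i\alpha+(r-i)\beta=0\qquad\hbox{and}\qquad i\alpha^2+(r-i)\beta^2=0,$$
which forces $\alpha=\beta=0$.
By homogeneity, $|\xi_1|^2+|\xi_2|$ is at least a positive constant times $\mu^2$,
where $\mu=\max(|\alpha|,|\beta|)$.
Thus, as a point of $S$ approaches~$p$,
$$\xi_k=O(\mu^3)=o\big(|\xi_1|+|\xi_2|\big)\qquad\forall\,k\ge3.$$
The tangent line at $p$ of any smooth curve in $S$ therefore lies in the osculating plane of~$R$.
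The claim now follows from Lemma~\ref{simple_lmm}(2).

Consider the variety
$$I=\big\{(\psi,q,q')\in\PGL_2\times(C-\Ga)\times(C'-\Ga')\!:\psi(q')=q\big\}.$$
Its fiber over $(q,q')$ is either empty or a coset of the stabilizer of~$q$.
This stabilizer is finite, except for the finitely many points $q\in(C-\Ga)\cap S$,
for which it is one-dimensional.
Thus, $\dim I\le2<\dim\PGL_2$.
For a general $\psi\in\PGL_2$, the curves $C$ and $\psi(C')$ do not meet outside of~$R$.
They do not meet on $R$ either, since $\Ga\cap\psi(\Ga')=\emptyset$. It follows that
$$X=C\cup R\cup\psi(C')$$
is a nodal curve of degree $d+d'+r$ and genus $g+g'+2r+2$,
where $d,d'$ and $g,g'$ are the degrees and genera of $C$ and~$C'$.
These numbers correspond to the triple $(a,b+b'+2,\delta+\delta')$.

By Subsection~\ref{secant_subs}, $H^1(N_{C\cup R}')=0$.
Since $\Ga'$ is a frame, $H^1(N_{C'}(-\Ga'))=0$ by~(\ref{frame_e}).
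Thus, $H^1(N_X')=0$ by~(\ref{glue_e}).
The restriction of a section of $T|_X$ to each of the three components is induced by a vector field
on~$\bP^r$, because $e(C)=e(R)=e(C')=0$.
The vector fields of adjacent components agree along a frame and so are equal.
Thus, $e(X)=0$.
By~(\ref{semicont_e}), $X$ is a limit of good curves.
This establishes Proposition~\ref{sum_prp} and finishes the proof of Theorem~\ref{unif_thm}.

\end{document}
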